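\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\title{Nonuniqueness and Extremal Functions for the Mean Field Equation in $n\geq 3$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\re^n$ be a bounded smooth domain, let $\rho_n$ be the critical mass of the $n$-Laplacian, and consider
$$
 -\Delta_n u=m\rho_n\frac{e^u}{\int_\Omega e^u}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
$$
For $n=2$, theorems of Suzuki, Chang--Chen--Lin and Bartolucci--Lin give uniqueness for all $m\leq 1$. They also show that the sharp Moser--Onofri inequality has an extremal exactly when a renormalized integral of the Green's function is positive. We prove that both statements are false in every dimension $n\geq3$. Uniqueness holds for small $m$, but a spherical shell with a small hole carries a continuum of solutions for $m<1$ close to $1$. The Chang--Chen--Lin condition is sufficient for the existence of an extremal, but it is not necessary, even for star-shaped domains.
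\end{abstract}

\section{Introduction}

Let $\Omega\subset\re^n$ be a bounded smooth domain and let $\omega$ be the volume of the unit ball. Set
$$
 n'=\frac n{n-1},\qquad \kappa=nn'=n+n',\qquad \sigma=n\omega,\qquad \rho_n=\sigma\kappa^{n-1}.
$$
It follows from Moser's inequality \cite{Moser} that the functional
$$
 F_{\Omega,m}(u)=\log\int_\Omega e^u-\frac1{nm\rho_n}\int_\Omega|\nabla u|^n,\qquad u\in W^{1,n}_0(\Omega),
$$
has a finite supremum $F^{\sup}_\Omega(m)$ for $0<m\leq1$. The case $m=1$ is the sharp Moser--Onofri inequality. The critical points of $F_{\Omega,m}$ are the solutions of the mean field equation
\begin{equation}\label{MF}
 -\Delta_nu=m\rho_n\frac{e^u}{\int_\Omega e^u},\qquad u\in W_0^{1,n}(\Omega).
\end{equation}

Let $G_q$ be the Green's function of $\Delta_n$, normalized by $G_q(x)=\log\big(I_\Omega(q)/|x-q|\big)+o(1)$ as $x\to q$. The number $I_\Omega(q)$ is the conformal radius, and its maximum points are the conformal centers. Put
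\begin{equation}\label{defD}
 D_\Omega(q)=\lim_{r\to0}\left(\int_{\Omega\setminus B_r(q)}e^{\kappa G_q}-\int_{\re^n\setminus B_r(q)}\left(\frac{I_\Omega(q)}{|x-q|}\right)^{\kappa}dx\right).
\end{equation}

In the plane $\rho_2=8\pi$, and \eqref{MF} describes the statistical mechanics of point vortices \cite{CLMP}. There the range $m\leq1$ is completely understood:
\begin{itemize}
\item[(A)] Equation \eqref{MF} has at most one solution for every $m\leq1$.
\item[(B)] $F^{\sup}_\Omega(1)$ is attained if and only if $D_\Omega(q)>0$ at some conformal center $q$.
\end{itemize}
Suzuki \cite{Suzuki} proved (A) for $m<1$ on simply connected domains. Chang, Chen and Lin \cite{CCL} added the case $m=1$ and proved (B). Bartolucci and Lin \cite{BL} removed the assumption of simple connectivity.

For $n\geq3$, Esposito and Morlando \cite{EM} studied compactness and existence for \eqref{MF}, and Esposito \cite{Esposito} classified the entire solutions of finite mass. The work closest to ours is that of Chen, Lu and Wang \cite{CLW}. They computed the concentration level of $F_{\Omega,1}$ by $n$-harmonic transplantation and deduced that an extremal exists when the supremum exceeds this level. See also Borgia \cite{Borgia} for a recent account. To our knowledge it has remained open whether (A) and (B) hold for $n\geq3$. We show that neither does.

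\begin{theorem}\label{thm:non}
Let $n\geq3$.

(i) Let $\Omega=\{\epsilon<|x|<1\}$ with $\epsilon>0$ small enough. There exists $m_\epsilon<1$ such that for every $m\in(m_\epsilon,1)$ the maximizers of $F_{\Omega,m}$ are not radial. Consequently \eqref{MF} has a continuum of solutions. For $m=1$ it has a radial solution which is not a maximizer.

(ii) If $2(1-\frac1n)^{n-1}<m<1$, there is a smooth star-shaped domain on which \eqref{MF} has at least three solutions. Two of them are maximizers of $F_{\Omega,m}$.
\end{theorem}

The number $2(1-\frac1n)^{n-1}$ equals $1$ for $n=2$ and $8/9$ for $n=3$, and it decreases to $2/e$. Some lower bound on $m$ is needed.

\begin{theorem}\label{thm:small}
Let $n\geq3$ and $0<m\leq(1-e^{-1/n'})^{n-1}$. Then \eqref{MF} has exactly one solution on every bounded smooth domain.
\end{theorem}

We do not determine the exact threshold between these two bounds. Our last theorem shows which half of (B) survives.

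\begin{theorem}\label{thm:ext}
Let $n\geq3$. The limit \eqref{defD} exists and is finite at every $q\in\Omega$.

(i) If $D_\Omega(q)>0$ at some conformal center $q$, then $F^{\sup}_\Omega(1)$ is attained. This holds in particular if $|\Omega|\geq n\omega\,(\max I_\Omega)^n$.

(ii) There is a smooth star-shaped domain for which $F^{\sup}_\Omega(1)$ is attained although $D_\Omega(q)<0$ at every conformal center.
\end{theorem}

The difference between the plane and higher dimensions comes from the inequality $n'<2$. A bubble of radius $b$ in the unit ball misses the supremum by an amount of order $b^{n'}$, whereas moving it a distance $b$ from the center costs only an amount of order $b^2$. The paper is organized as follows.

\smallskip
\textit{Section \ref{sec:not}.} We fix the notation and list the facts from nonlinear potential theory that we use.

\smallskip
\textit{Section \ref{sec:pre}.} Reflection in spheres shows that level sets of potentials are almost round. This yields a second order estimate for the volume of $\{G_q>t\}$, with constants independent of the shape of $\Omega$.

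\smallskip
\textit{Section \ref{sec:ball}.} We solve the problem on the ball for each value of the energy.

\smallskip
\textit{Section \ref{sec:btd}.} We transplant these solutions along the level sets of $G_q$. This technique is due to Hersch \cite{Hersch}, and was applied to Moser's inequality by Flucher \cite{Flucher} and Lin \cite{Lin}. It identifies $D_\Omega(q)$ as the first correction to the level
$$
 F^\delta_\Omega=\log\big(\omega(\max I_\Omega)^n\big)+h,\qquad h=\sum_{j=1}^{n-1}\frac1j .
$$

\textit{Section \ref{sec:dtb}.} We show that unbounded sequences cannot exceed $F_\Omega^\delta$. This is the concentration level of \cite{CLW}, and we include a direct proof.

\smallskip
\textit{Section \ref{sec:main}.} We prove the three theorems.

\section{Notation and Known Facts}\label{sec:not}

From now on $n\geq3$. The letters $c$ and $C$ denote positive constants. Functions in $W_0^{1,n}(\Omega)$ are extended by zero. We define $F_{\Omega,m}$ and $F^{\sup}_\Omega(m)$ for all bounded open sets. Potentials and Green's functions are only considered on smooth domains.

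\smallskip
$-$ By Trudinger's inequality, $u_k\rightharpoonup u$ in $W_0^{1,n}(\Omega)$ implies $e^{u_k}\to e^u$ in $L^p(\Omega)$ for all finite $p$. Solutions of \eqref{MF} are nonnegative, bounded and locally $C^{1,\alpha}$. We refer to \cite{HKM} for capacities and comparison principles, and to \cite{Tolksdorf} for $C^{1,\alpha}$ estimates.

\smallskip
$-$ Let $w\in W_0^{1,n}(\Omega)$ and $0\leq a<b$. Schwarz symmetrization of $\min((w-a)_+,b-a)$ gives
\begin{equation}\label{isocap}
 |\{w\geq b\}|\leq|\{w>a\}|\exp\left(-n\left(\frac{\sigma(b-a)^n}{\int_{\{a<w<b\}}|\nabla w|^n}\right)^{\frac1{n-1}}\right).
\end{equation}

$-$ Let $K\subset\Omega$ be compact. Then $\cp K$ is the minimum of $\int|\nabla\varphi|^n$ over all $\varphi\in W_0^{1,n}(\Omega)$ with $\varphi\geq1$ quasi everywhere on $K$. If $\cp K>0$, we set $\md K=(\sigma/\cp K)^{1/(n-1)}$. The \emph{potential} of $K$ is $g=(\md K)\varphi_K$, where $\varphi_K$ is the minimizer.

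The potential is a supersolution in $\Omega$, is $n$-harmonic in $\Omega\setminus K$, and is a continuous subsolution in $\re^n\setminus K$. The variations $g+\epsilon f(g)$ with $f(0)=f(\md K)=0$ give the first of the relations
\begin{equation}\label{mono}
 \int_{\{a<g<b\}}|\nabla g|^n=\sigma(b-a),\qquad e^{nb}|\{g\geq b\}|\leq e^{na}|\{g>a\}|\qquad(0\leq a<b\leq\md K).
\end{equation}
The second follows from \eqref{isocap}. In particular $|K|e^{n\md K}\leq|\Omega|$.

\smallskip
$-$ By Kichenassamy and V\'eron \cite{KV}, see also \cite{FlucherBook}, there is a unique $n$-harmonic function $G_q$ in $\Omega\setminus\{q\}$ which vanishes on $\partial\Omega$ and for which
$$
 H_q(x)=G_q(x)+\log|x-q|
$$
is bounded near $q$. Moreover $H_q$ has a limit $\log I_\Omega(q)$ at $q$, and $-\Delta_nG_q=\sigma\delta_q$. The set $\{G_q\geq T\}$ has modulus $T$ and potential $\min(G_q,T)$. We write $V(t)=|\{G_q>t\}|$. Since $e^{nt}V(t)\to\omega I_\Omega(q)^n$, we obtain from \eqref{mono}
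\begin{equation}\label{Vlow}
 \omega I_\Omega(q)^n\leq e^{nt}V(t)\leq|\Omega|\qquad(t\geq0).
\end{equation}
By M\"obius invariance, $I_{B_1}(q)=1-|q|^2$.

\smallskip
$-$ A \emph{tangent pair} is a union $\Omega_0=C_+\cup C_-$ of two open ellipsoids with $C_\pm\subset\{\pm x_1>0\}$ and $0\in\partial C_\pm$. If $u\in W^{1,n}(\re^n)$ vanishes almost everywhere outside $\Omega_0$, then its trace on $\partial C_\pm$ is zero, so $u|_{C_\pm}\in W_0^{1,n}(C_\pm)$. The radial function of $\Omega_0$ about the origin is continuous. Approximating it uniformly from above by smooth positive functions, we obtain smooth star-shaped domains $\Omega_j\supset\Omega_0$ with $|\Omega_j\setminus\Omega_0|\to0$.

\section{Preliminary Estimates for Potentials}\label{sec:pre}

\begin{lemma}\label{lem:sphere}
Suppose that $\partial B_\rho(q)$ meets $\re^n\setminus\Omega$ for all $\rho\in(R,2R)$. If $g$ is the potential of a set $K\subset B_R(q)$, then $g\leq C_0(n)$ outside $B_{2R}(q)$. If $q\in\Omega$, then $I_\Omega(q)\leq C_1(n)R$.
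\end{lemma}

\begin{proof}
Let $M$ be the maximum of $g$ on $\partial B_{2R}(q)$. By the maximum principle, $g\leq M$ outside $B_{2R}(q)$, and $\min(g,M)$ takes both values $0$ and $M$ on each sphere $\partial B_\rho(q)$ with $R<\rho<2R$. Morrey's inequality on these spheres gives, for almost every such $\rho$,
$$
 M^n\leq C\rho\int_{\partial B_\rho(q)}|\nabla\min(g,M)|^n .
$$
We divide by $\rho$, integrate and use \eqref{mono}. This gives $M^n\log2\leq C\sigma M$, which is the first claim. Applying it to $\min(G_q,T)$ with $T$ large yields $V(C_0)\leq|B_{2R}|$. The second claim then follows from \eqref{Vlow}.
\end{proof}

In particular
\begin{equation}\label{koebe}
 I_\Omega(q)\leq C_1\dist(q,\partial\Omega)
\end{equation}
holds for all $q$ near $\partial\Omega$, and for all $q\in\Omega$ if $\Omega$ is star-shaped. The next lemma is a form of Alexandrov's reflection method.

\begin{lemma}\label{lem:refl}
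Let $q\in\Omega$, $d=\dist(q,\partial\Omega)$, $0<R\leq d/40$ and $R'=Re^{20R/d}$. If $g$ is the potential of a set $K\subset\overline{B}_{R^2/d}(q)$, or if $g=G_q$, then
$$
 \max_{\partial B_{R'}(q)}g\leq\min_{\partial B_R(q)}g .
$$
\end{lemma}

\begin{proof}
The case $g=G_q$ follows from the other one by truncation at a high level. Let $q=0$ and $r=R^2/d$.

\textit{Step 1.} Let $B$ be an open ball with $K\subset B$ and $\overline B\subset\Omega$, and let $x\mapsto x^*$ be the inversion in $\partial B$. By conformal invariance, $g(x^*)$ is a subsolution in $B$; note that it vanishes near the center. It agrees on $\partial B$ with the supersolution $g$. Hence $g(x^*)\leq g(x)$ in $B$, and the outer normal derivative of $g$ on $\partial B$ is nonpositive.

\textit{Step 2.} Let $R\leq|x|\leq2R$ and let $\nu$ be a unit vector with $x\cdot\nu>5R|x|/d$. Then $x\cdot\nu>r+2|x|^2/d$. With $\ell=d/4$ this implies
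$$
 |x-\ell\nu|^2<\ell^2-2\ell r\leq(\ell-r)^2 .
$$
So Step 1 applies to $B_\ell(x-\ell\nu)$, and $\partial_\nu g(x)\leq0$.

\textit{Step 3.} Put $a=20R/d\leq\frac12$, so that $R'<2R$. Join a given point of $\partial B_R$ to a given point of $\partial B_{R'}$ by a curve along which $\log|x|$ increases linearly while $x/|x|$ runs along a shortest great circle arc at constant speed. The unit tangent $\nu$ satisfies
$$
 \frac{x\cdot\nu}{|x|}\geq\frac a{\sqrt{a^2+\pi^2}}>\frac a4=\frac{5R}d .
$$
By Step 2, $g$ does not increase along this curve.
\end{proof}

\begin{proposition}\label{prop:green}
Let $q\in\Omega$, $d=\dist(q,\partial\Omega)$ and $I=I_\Omega(q)$. Then $I\geq d$. Moreover, with constants depending only on $n$,
\begin{equation}\label{H}
 |H_q(x)-\log I|\leq C\frac{|x-q|}d,\qquad|\nabla H_q(x)|\leq\frac Cd\qquad\text{for }0<|x-q|\leq cd .
\end{equation}
If $r=Ie^{-t}\leq cd$, then $\{G_q=t\}$ is a radial graph $|x-q|=r(1+O(r/d))$, and
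\begin{equation}\label{V}
 V(t)=\omega r^n\big(1+O(r^2/d^2)\big).
\end{equation}
\end{proposition}

\begin{proof}
We take $q=0$ and drop the index.

\textit{Step 1.} For $R\leq d$, compare $G$ in $B_R\setminus\{0\}$ with the functions $\mathrm{const}+(1\pm\epsilon)\log(R/|x|)$ and let $\epsilon\to0$. This gives
$$
 \min_{\partial B_R}H\leq\log I\leq\max_{\partial B_R}H .
$$
The choice $R=d$ shows that $I\geq d$. For $R\leq d/40$, Lemma \ref{lem:refl} gives $\max_{\partial B_{R'}}H\leq\min_{\partial B_R}H+20R/d$. Therefore
$$
 \max_{\partial B_{R'}}H\leq\log I+\frac{20R}d,\qquad\min_{\partial B_R}H\geq\log I-\frac{20R}d .
$$
This proves the first estimate in \eqref{H}.

\textit{Step 2.} Let $R\leq d/80$. On the annulus $\frac12<|y|<2$ the function $G(Ry)-\log(I/R)$ is $n$-harmonic and uniformly bounded. Hence it is uniformly bounded in $C^{1,\alpha}$ on a smaller annulus. Its difference with $-\log|y|$ is $w(y)=H(Ry)-\log I$, which solves $\operatorname{div}(A\nabla w)=0$ with
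$$
 A=\int_0^1Da\left(-\frac y{|y|^2}+\tau\nabla w\right)d\tau,\qquad a(\xi)=|\xi|^{n-2}\xi .
$$
The matrix $A$ is uniformly elliptic, because $\int_0^1|\xi+\tau\eta|^{n-2}d\tau\geq c|\xi|^{n-2}$. It is uniformly H\"older continuous, because $Da$ is locally Lipschitz. The Schauder estimate gives $|\nabla w|\leq C\sup|w|\leq CR/d$ on $|y|=1$. This is the second estimate in \eqref{H}.

\textit{Step 3.} By \eqref{H}, the maximum principle and the implicit function theorem, the set $\{G=t\}$ has, for $r\leq cd$, the form
$$
 \log|x|=\log I-t+\psi(\theta,t),\qquad\theta=x/|x|,
$$
where $\psi$, $\partial_t\psi$ and $\nabla_\theta\psi$ are all $O(r/d)$. The flux $\int_{\{G=t\}}|\nabla G|^{n-1}$ equals $\sigma$. It is conformally invariant, so we may compute it in the cylindrical coordinates $(\log|x|,\theta)$:
$$
 \int_{S^{n-1}}(1+|\nabla_\theta\psi|^2)^{n/2}(1-\partial_t\psi)^{1-n}\,d\theta=\sigma .
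$$
Expanding the integrand gives $\int\partial_t\psi\,d\theta=O(r^2/d^2)$. We integrate this from $t$ to $\infty$, where $\psi$ tends to $0$, and obtain $\int\psi\,d\theta=O(r^2/d^2)$. Since $V(t)=\frac{r^n}n\int e^{n\psi}d\theta$, estimate \eqref{V} follows.
\end{proof}

\section{The Case of the Ball}\label{sec:ball}

For $0\leq s<1$ define
$$
 U_s(x)=-n\log\big(1-s+s|x|^{n'}\big),\qquad E(s)=\int_0^s\frac{\xi^{n-1}}{1-\xi}\,d\xi=\log\frac1{1-s}-\sum_{j=1}^{n-1}\frac{s^j}j .
$$
Then $U_s\in W_0^{1,n}(B_1)$. The substitution $\xi=s|x|^{n'}/(1-s+s|x|^{n'})$ gives
\begin{equation}\label{Us}
 \int_{B_1}e^{U_s}=\frac\omega{1-s},\qquad\int_{B_1}|\nabla U_s|^n=n\rho_nE(s).
\end{equation}
The following proposition is essentially known, compare \cite{CLW}. We need it at each level of the energy.

\begin{proposition}\label{prop:ball}
Let $\Omega$ be a bounded open set, let $u\in W_0^{1,n}(\Omega)$, and define $s$ by $\int|\nabla u|^n=n\rho_nE(s)$. Then $\int_\Omega e^u\leq|\Omega|/(1-s)$. In particular
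\begin{equation}\label{sharp}
 F_{\Omega,1}(u)\leq\log|\Omega|+\sum_{j=1}^{n-1}\frac{s^j}j\leq\log|\Omega|+h-(1-s).
\end{equation}
\end{proposition}

\begin{proof}
Let $s>0$. By symmetrization and scaling it suffices to maximize $\int_{B_1}e^u$ under the constraint $\int|\nabla u|^n\leq n\rho_nE(s)$. There is a nonnegative radial maximizer $u$. It saturates the constraint and solves $-\Delta_nu=\lambda e^u$ for some $\lambda>0$. Put
$$
 \mu(r)=\frac\lambda{\rho_n}\int_{B_r}e^u,\qquad a(r)=\frac\lambda{\rho_n}\,\omega r^ne^{u(r)},\qquad\xi=\mu^{\frac1{n-1}}.
$$
The equation reads $-ru'=\kappa\xi$. Hence $r\mu'=na$ and $ra'=na(1-n'\xi)$. Since $\mu(0)=a(0)=0$, we get $a=\mu-\mu^{n'}$, and therefore $\xi<1$ and $r\xi'=n'\xi(1-\xi)$. Integration gives $u=U_{\xi(1)}$. By \eqref{Us} we have $\xi(1)=s$, and the claim follows.
\end{proof}

For $m<1$, inequality \eqref{sharp} shows that $-F_{\Omega,m}$ is coercive. Thus $F^{\sup}_\Omega(m)$ is attained. The same holds for the supremum over functions invariant under a compact symmetry group of $\Omega$. An invariant maximizer solves \eqref{MF}, as one sees by averaging test functions over the group.

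\section{From the Ball to a Domain}\label{sec:btd}

Fix $q\in\Omega$ and write $I=I_\Omega(q)$ and $G=G_q$. The transplant of $U_s$ is
$$
 u_s=f_s(G),\qquad f_s(t)=-n\log\big(1-s+se^{-n't}\big).
$$
Note that $0\leq u_s\leq\kappa G$. The main result of this section is the following expansion.

\begin{theorem}\label{thm:exp}
As $s\to1$, we have $\int_\Omega e^{u_s}\to\infty$ and
$$
 F_{\Omega,1}(u_s)=\log(\omega I^n)+h+(1-s)\frac{D_\Omega(q)}{\omega I^n}+o(1-s).
$$
\end{theorem}

We first express $D_\Omega(q)$ through the function
$$
 W(t)=V(t)-\omega I^ne^{-nt}.
$$
It is nonnegative by \eqref{Vlow}. By \eqref{V} we have $W(t)e^{\kappa t}=O(e^{(n'-2)t})$, which is integrable because $n'<2$.

\begin{lemma}\label{lem:D}
The limit \eqref{defD} exists, and
\begin{equation}\label{Dformula}
 D_\Omega(q)=|\Omega|-n\omega I^n+\kappa\int_0^\infty W(t)e^{\kappa t}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
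Let $r=Ie^{-t}$ with $t\to\infty$. The layer cake formula gives
\begin{align*}
 \int_{\{G<t\}}e^{\kappa G}&=|\Omega|+\kappa\int_0^tV(\tau)e^{\kappa\tau}d\tau-V(t)e^{\kappa t}\\
 &=|\Omega|-n\omega I^n+\kappa\int_0^tW(\tau)e^{\kappa\tau}d\tau+(n-1)\omega I^ne^{n't}+o(1).
\end{align*}
The term $(n-1)\omega I^ne^{n't}$ equals the second integral in \eqref{defD}.

It remains to replace $\{G<t\}$ by $\Omega\setminus B_r(q)$. By Proposition \ref{prop:green}, the symmetric difference of these sets has volume $O(r^{n+1})$, and on it $e^{\kappa G}=e^{\kappa t}(1+O(r))$. The volumes of the two sets differ by $O(r^{n+2})$. Hence the two integrals differ by $O(r^{n+2-\kappa})=O(r^{2-n'})$, which tends to zero.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:exp})]
By \eqref{mono} the energy of $u_s$ is $\sigma\int_0^\infty(f_s')^n\,dt$. This does not depend on the domain, so it equals $n\rho_nE(s)$ by \eqref{Us}. Next we use the layer cake formula on $\Omega$ and on $B_1$:
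$$
 \int_\Omega e^{u_s}=|\Omega|+\int_0^\infty V\,(e^{f_s})'dt=\frac{\omega I^n}{1-s}+|\Omega|-\omega I^n+\int_0^\infty W\,(e^{f_s})'dt .
$$
We have $0\leq(e^{f_s})'\leq\kappa e^{\kappa t}$, and $(e^{f_s})'\to\kappa e^{\kappa t}$ as $s\to1$. Dominated convergence and Lemma \ref{lem:D} give
$$
 \int_\Omega e^{u_s}=\frac{\omega I^n}{1-s}+D_\Omega(q)+(n-1)\omega I^n+o(1).
$$
Now take logarithms, subtract $E(s)$, and use
\begin{equation}\label{taylor}
 \sum_{j=1}^{n-1}\frac{s^j}j=h-(n-1)(1-s)+O\big((1-s)^2\big).
\end{equation}
This proves the theorem.
\end{proof}

We also need to know how $I_\Omega$ and $D_\Omega$ behave when the domain degenerates.

\begin{lemma}\label{lem:conv}
Let $\Omega_0$ be a smooth domain or a tangent pair. Let $\Omega_j\supset\Omega_0$ be uniformly bounded smooth domains with $|\Omega_j\setminus\Omega_0|\to0$. Suppose that $q_j\to q\in\Omega_0$, and let $A$ be the component of $\Omega_0$ containing $q$. Then
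$$
 I_{\Omega_j}(q_j)\to I_A(q),\qquad D_{\Omega_j}(q_j)\to D_A(q)+|\Omega_0\setminus A| .
$$
\end{lemma}

\begin{proof}
It suffices to find, within any subsequence, a further subsequence along which the claim holds. Let $G_j$ be the Green's function of $\Omega_j$ with pole $q_j$, and let $I_j=I_{\Omega_j}(q_j)$. By Proposition \ref{prop:green} and \eqref{Vlow}, the numbers $\dist(q_j,\partial\Omega_j)$ and $I_j$ are bounded above and away from zero. So \eqref{H} and \eqref{V} hold uniformly in $j$. By the maximum principle, the $G_j$ are uniformly bounded outside any neighborhood of $q$.

We may therefore assume that $I_j$ converges and that $G_j\to G$ locally uniformly in $\Omega_0\setminus\{q\}$, where $G$ is $n$-harmonic. By \eqref{mono}, the truncations $\min(G_j,T)$ are bounded in $W^{1,n}(\re^n)$. Their weak limit vanishes almost everywhere outside $\Omega_0$. Hence $G$ has zero boundary values on each component of $\Omega_0$.

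It follows that $G=0$ on $\Omega_0\setminus A$. By \eqref{H}, the restriction of $G$ to $A$ is the Green's function of $A$, and $I_j\to I_A(q)$. Finally $|\{G_j>t\}|\to|\{G>t\}|$ for almost every $t>0$. The uniform estimate \eqref{V} allows us to pass to the limit in \eqref{Dformula} by dominated convergence.
\end{proof}

Taking $\Omega_j=\Omega_0$ shows that $I_\Omega$ is continuous. Together with \eqref{koebe}, this implies that conformal centers exist.

\section{From a Domain to the Ball}\label{sec:dtb}

The purpose of this section is the following bound.

\begin{theorem}\label{thm:conc}
If $u_k\in W_0^{1,n}(\Omega)$ and $\|\nabla u_k\|_{L^n}\to\infty$, then $\limsup F_{\Omega,1}(u_k)\leq F_\Omega^\delta$. Consequently $F^{\sup}_\Omega(1)$ is attained whenever $F^{\sup}_\Omega(1)>F^\delta_\Omega$.
\end{theorem}

We deduce it from a statement about capacities, in the spirit of the concentration formulas in \cite{Flucher,FlucherBook}.

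\begin{lemma}\label{lem:cap}
Let $K_k\subset\Omega$ be compact sets with $\md K_k\to\infty$. Then
$$
 \limsup_{k\to\infty}|K_k|e^{n\md K_k}\leq\omega(\max I_\Omega)^n .
$$
\end{lemma}

\begin{proof}
Write $L_k=\md K_k$. We may assume that $|K_k|e^{nL_k}\to\gamma>0$, and that the normalized Lebesgue measures on $K_k$ converge weakly to a probability measure on $\overline\Omega$.

\textit{Step 1. The limit is a Dirac mass.} Suppose that its support contains two points. Choose smooth cutoff functions $0\leq\chi_1,\chi_2\leq1$ with disjoint supports, equal to $1$ on small closed balls around these points. Let $K_k^i$ be the part of $K_k$ in the $i$-th ball. Then $|K_k^i|\geq c|K_k|$ for large $k$, and so
$$
 \md K_k^i\leq\frac1n\log\frac{|\Omega|}{|K_k^i|}\leq L_k+C .
$$
If $g_k$ is the potential of $K_k$, then $\chi_ig_k/L_k$ is admissible for $K_k^i$. Hence
$$
 \int|\nabla(\chi_ig_k)|^n\geq L_k^n\cp K_k^i\geq(1-o(1))\sigma L_k .
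$$
By \eqref{mono} we have $|\{g_k>t\}|\leq|\Omega|e^{-nt}$, so $g_k$ is bounded in $L^n$. Therefore the energy of $g_k$ on the support of each $\chi_i$ is at least $(1-o(1))\sigma L_k$. This is impossible, because the total energy is $\sigma L_k$.

Let $q\in\overline\Omega$ be the point carrying the limit. For fixed $r>0$ set $K_k'=K_k\cap\overline B_r(q)$. Then $|K'_k|/|K_k|\to1$ and $\md K_k'\geq L_k$. Let $g_k'$ be the potential of $K_k'$. For every bounded sequence $t_k\geq0$, \eqref{mono} gives
\begin{equation}\label{gamma}
 \gamma\leq\liminf_{k\to\infty}e^{nt_k}|\{g_k'>t_k\}| .
\end{equation}

\textit{Step 2. The point $q$ lies in $\Omega$.} If $q\in\partial\Omega$, then Lemma \ref{lem:sphere} applies for all small $R$, with $r=R/2$. Taking $t_k=C_0$ in \eqref{gamma} gives $\gamma\leq e^{nC_0}|B_{2R}|$. This is false for small $R$.

\textit{Step 3.} Let $d$, $R$ and $R'$ be as in Lemma \ref{lem:refl}. Take $r=R^2/d$ and $t_k=\min_{\partial B_R(q)}g_k'$. By that lemma and the maximum principle, $\{g_k'>t_k\}\subset B_{R'}(q)$.

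Since $g_k'$ is a supersolution, $g_k'\geq t_k$ on $\overline B_R(q)$. Using $\min(g_k',t_k)/t_k$ as a test function, we get $t_k\leq\md\overline B_R(q)$. The ball $\overline B_R(q)$ contains $\{G_q\geq T\}$ for every $T>\max_{\partial B_R(q)}G_q$. Hence, by \eqref{H},
$$
 t_k\leq\max_{\partial B_R(q)}G_q\leq\log\frac{I_\Omega(q)}R+\frac{CR}d .
$$
Now \eqref{gamma} yields $\gamma\leq\omega I_\Omega(q)^ne^{CR/d}$, and we let $R\to0$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:conc})]
We may assume that $u_k\in C_c^\infty(\Omega)$ and that $F_{\Omega,1}(u_k)$ is bounded below. Then $Z_k=\int_\Omega e^{u_k}\to\infty$. Put $t_k=\frac12\log Z_k$ and $K_k=\{u_k\geq t_k\}$. The set $\{u_k\leq t_k\}$ contributes $o(Z_k)$ to $Z_k$.

We apply \eqref{sharp} to $u_k-t_k$ on the open set $\{u_k>t_k\}$. The energy of $u_k$ on $\{0<u_k<t_k\}$ is at least $t_k^n\cp K_k$. Together these give
$$
 F_{\Omega,1}(u_k)\leq\log|K_k|+h+t_k-\frac{t_k^n}{n(\kappa\md K_k)^{n-1}}+o(1).
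$$
Since $t_k\to\infty$ and the left side is bounded below, $\md K_k\to\infty$. For $L>0$ the maximum of $t-t^n/(n(\kappa L)^{n-1})$ over $t>0$ is $nL$. Hence
$$
 F_{\Omega,1}(u_k)\leq\log\big(|K_k|e^{n\md K_k}\big)+h+o(1),
$$
and Lemma \ref{lem:cap} gives the first claim. If $F^{\sup}_\Omega(1)>F^\delta_\Omega$, then maximizing sequences are bounded, and any weak limit point is a maximizer.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

We abbreviate $F_0=\log\omega+h$, which is the value of $F^\delta_{B_1}$.

\begin{proof}[Proof (Theorem \ref{thm:non} (i))]
Let $\Omega=\{\epsilon<|x|<1\}$ and set
$$
 L=\log\frac1\epsilon,\qquad\Lambda=\frac{(\log L)^n}{L^{n-1}}.
$$
In Steps 1 and 2 the symbol $o(1)$ refers to $\epsilon\to0$.

\textit{Step 1. A bubble away from the hole.} We claim that
\begin{equation}\label{low}
 F^{\sup}_\Omega(1)\geq F_0-(1+o(1))\,n'\left(\frac{n-1}2\right)^n\Lambda .
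\end{equation}
Let $\delta=L^{-(n-1)/2}$, so that $\epsilon<\delta/2$ for small $\epsilon$. Let $u_s$ be the transplant in the full ball $B_1$ with a pole $q$ satisfying $|q|=\delta$. Since $G_q\leq\log(2/|x-q|)$, we have $u_s\leq b:=\kappa\log(4/\delta)$ on $B_{\delta/2}$. Define $w_s\in W_0^{1,n}(\Omega)$ by $w_s=u_s$ for $|x|\geq\delta/2$, and by
$$
 w_s=\min\left(u_s,\ b\,\frac{\log(|x|/\epsilon)}{\log(\delta/(2\epsilon))}\right)\qquad\text{for }\epsilon<|x|<\delta/2 .
$$
Then
$$
 \int_\Omega|\nabla w_s|^n\leq\int_{B_1}|\nabla u_s|^n+\frac{\sigma b^n}{(\log(\delta/(2\epsilon)))^{n-1}},\qquad\int_\Omega e^{w_s}\geq\int_{B_1}e^{u_s}-\omega e^b .
$$
We let $s\to1$ and use Theorem \ref{thm:exp} together with $\sigma\kappa^n/(n\rho_n)=n'$. This gives
$$
 F_\Omega^{\sup}(1)\geq F_0+n\log(1-\delta^2)-n'\frac{(\log(4/\delta))^n}{(\log(\delta/(2\epsilon)))^{n-1}}.
$$
Since $\delta^2=o(\Lambda)$, we obtain \eqref{low}.

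\textit{Step 2. Radial functions.} Radial functions on $\Omega$ satisfy $\|u\|_\infty\leq C_\epsilon\|\nabla u\|_{L^n}$. Hence $F_{\Omega,1}$ has a maximizer $u\geq0$ among radial functions, and $u$ solves \eqref{MF} with $m=1$. We show that
\begin{equation}\label{gap}
 F_{\Omega,1}(u)<F^{\sup}_\Omega(1)\qquad\text{for all small }\epsilon .
\end{equation}
Suppose that equality holds along a sequence $\epsilon\to0$.

Let $M=\max u$ be attained at the radius $r_0$. Define $v\in W_0^{1,n}(B_1)$ by $v=M$ on $B_{r_0}$ and $v=u$ elsewhere. Write $\int|\nabla v|^n=n\rho_nE$ with $E=E(s)$. The energy of $u$ on $\{\epsilon<|x|<r_0\}$ is at least $\sigma M^n/L^{n-1}$. By \eqref{sharp},
\begin{equation}\label{up}
 F_{\Omega,1}(u)\leq F_{B_1,1}(v)-\frac{M^n}{n\kappa^{n-1}L^{n-1}}\leq F_0-(1-s)-\frac{M^n}{n\kappa^{n-1}L^{n-1}}.
\end{equation}
Comparing with \eqref{low}, we see that $F_{B_1,1}(v)$ is bounded below and that $1-s\leq C\Lambda$. Thus
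$$
 E\geq\log\frac1{1-s}-h\geq(n-1-o(1))\log L .
$$

Fix $\beta$ with $n'/2<\beta<1$; here we use $n\geq3$. We claim that $M\geq\beta nE$ for small $\epsilon$. By \eqref{isocap},
$$
 e^t|\{v\geq t\}|\leq\omega\exp\left(E\,p\Big(\frac t{nE}\Big)\right),\qquad p(x)=n\Big(x-\frac{x^{n'}}{n'}\Big).
$$
The function $p$ is strictly increasing on $[0,1]$, and $p(1)=1$. If $M<\beta nE$ along a subsequence, then the layer cake formula gives $\int_{B_1}e^v\leq\omega(1+nE)e^{p(\beta)E}$. This forces $F_{B_1,1}(v)\to-\infty$, which is excluded. The claim follows.

Inserting $M\geq(\beta-o(1))\,n(n-1)\log L$ into \eqref{up}, we obtain
$$
 F_{\Omega,1}(u)\leq F_0-(1-o(1))\,n'\left(\frac{\beta(n-1)}{n'}\right)^n\Lambda .
$$
Since $\beta/n'>1/2$, this contradicts \eqref{low}. So \eqref{gap} holds, which proves the statement for $m=1$.

\textit{Step 3.} Fix such a small $\epsilon$. For each function $w$, the quantity $F_{\Omega,m}(w)$ is continuous and nondecreasing in $m$. Hence $F^{\sup}_\Omega(m)\to F^{\sup}_\Omega(1)$ as $m\uparrow1$, while $F_{\Omega,m}(w)\leq F_{\Omega,1}(u)$ for all radial $w$ and all $m\leq1$. By \eqref{gap}, no maximizer is radial when $m<1$ is close to $1$. Maximizers exist for such $m$. The orbit of a nonradial maximizer under $SO(n)$ is connected and is not a single point, so it is a continuum of solutions.
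\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:non} (ii))]
Let $\Omega_0=B_1(e_1)\cup B_1(-e_1)$. Let $\Omega_j\supset\Omega_0$ be the star-shaped domain with radial function $(4\theta_1^2+1/j)^{1/2}$. Denote by $F^{\rm ev}_j$, $j\geq0$, the supremum of $F_{\Omega_j,m}$ over functions even in $x_1$.

\textit{Step 1. We show that $F_0^{\rm ev}<F^{\sup}_{\Omega_0}(m)$.} By Proposition \ref{prop:ball} and \eqref{Us},
$$
 F_0^{\rm ev}=\max_{0\leq s<1}\left(\log\frac{2\omega}{1-s}-\frac{2E(s)}m\right).
$$
The maximum is attained where $s^{n-1}=m/2$. By the assumption on $m$, this $s$ exceeds $1-\frac1n$.

Regard $E$ as a function of $z=1/(1-s)$. Then $dE/dz=s^{n-1}(1-s)$, which is strictly decreasing for $s>1-\frac1n$. So $E$ is strictly concave near the optimal $z$. Now place on the two balls the functions $U_{s_\pm}$ which correspond to $z\pm\eta$, with $\eta>0$ small. This leaves $\int e^u$ unchanged and strictly lowers the energy.

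\textit{Step 2.} Let $u_j$ be an even maximizer on $\Omega_j$. Since $m<1$, inequality \eqref{sharp} shows that the $u_j$ are bounded in $W^{1,n}(\re^n)$. Any weak limit $u$ is even and vanishes outside $\Omega_0$, so it belongs to $W_0^{1,n}(\Omega_0)$. Along the corresponding subsequence $\int_{\Omega_j}e^{u_j}\to\int_{\Omega_0}e^u$. Hence $\limsup F_j^{\rm ev}\leq F_0^{\rm ev}$.

On the other hand $F^{\sup}_{\Omega_j}(m)\geq F^{\sup}_{\Omega_0}(m)$. By Step 1, a maximizer on $\Omega_j$ is not even when $j$ is large. This maximizer, its mirror image and $u_j$ are three distinct solutions.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:small})]
Existence was noted in Section \ref{sec:ball}. For a solution $u$ we write $-\Delta_nu=\lambda e^u$.

\textit{Step 1. Every solution satisfies $M=\max u\leq n-1$.} We use Talenti's level set method \cite{Talenti}. For $0\leq t<M$ put
$$
 \mu(t)=\frac\lambda{\rho_n}\int_{\{u>t\}}e^u,\qquad a(t)=\frac\lambda{\rho_n}e^t|\{u>t\}|,\qquad\xi=\mu^{\frac1{n-1}}.
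$$
Then $0<\mu\leq m<1$ and $\mu(t)-a(t)=\int_t^Ma$. Testing the equation gives $-\frac d{dt}\int_{\{u>t\}}|\nabla u|^n=\rho_n\mu(t)$ for almost every $t$. The isoperimetric and H\"older inequalities then give
$$
 -n'\xi\,\frac d{dt}|\{u>t\}|\geq|\{u>t\}|,\qquad\text{that is,}\qquad-(\mu^{n'})'\geq a\quad\text{a.e.}
$$
As $\mu$ is nonincreasing, integration yields $\mu^{n'}\geq\int_t^Ma=\mu-a$. Hence $-(\mu^{n'})'\geq\mu-\mu^{n'}$, which means $-n\xi'\geq1-\xi$. A second integration gives
$$
 M\leq-n\log\big(1-m^{\frac1{n-1}}\big)\leq n-1 .
$$

\textit{Step 2.} Let $u_1,u_2$ be two solutions with $\lambda_1\leq\lambda_2$. We use the classical scaling argument for subhomogeneous equations. By Step 1 and the comparison principle, $u_1\leq e\,u_2$. Let $\tau\geq1$ be the smallest number with $u_1\leq\tau u_2$. Then
$$
 u_1-u_2\leq\Big(1-\frac1\tau\Big)u_1\leq(n-1)\Big(1-\frac1\tau\Big).
$$
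Therefore $-\Delta_nu_1\leq-\Delta_n(e^{1-1/\tau}u_2)$, and so $u_1\leq e^{1-1/\tau}u_2$. Since $e^{1-1/\tau}<\tau$ for $\tau>1$, we must have $\tau=1$. Thus $u_1\leq u_2$. Because $\lambda_1\int e^{u_1}=\lambda_2\int e^{u_2}$, it follows that $u_1=u_2$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:ext})]
The existence of the limit \eqref{defD} is Lemma \ref{lem:D}.

\textit{Part (i).} If $D_\Omega(q)>0$ at a conformal center, then Theorem \ref{thm:exp} gives $F^{\sup}_\Omega(1)>F_\Omega^\delta$, and Theorem \ref{thm:conc} provides a maximizer. Suppose now that $|\Omega|\geq n\omega I^n$, where $I=\max I_\Omega$. At a conformal center $W\geq0$, and $W(t)\to|\Omega|-\omega I^n>0$ as $t\downarrow0$. So $D_\Omega(q)>0$ by \eqref{Dformula}.

\textit{Part (ii), Step 1. A disconnected example.} Let $B=B_1(e_1)$. Choose an ellipsoid $A\subset\{x_1<0\}$ with $0\in\partial A$ and $|A|=(n-1)\omega$. By \eqref{koebe} we can take it so thin that $\max I_A<1$. Fix $0\leq\varphi\in C_c^\infty(A)$ with $\varphi\not\equiv0$, and put
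$$
 a=\frac1\omega\int\varphi,\qquad b=\frac1{n\rho_n}\int|\nabla\varphi|^n .
$$
Let $u=U_s(\cdot-e_1)$ on $B$ and $u=t\varphi$ on $A$, and write $y=1-s$. By \eqref{Us} and the inequality $e^{t\varphi}\geq1+t\varphi$,
$$
 F_{B\cup A,1}(u)\geq\log\omega+\sum_{j=1}^{n-1}\frac{s^j}j+\log\big(1+y(n-1+at)\big)-bt^n .
$$
Fix $\eta>0$ with $a\eta>b\eta^n$ and take $t=\eta y^{1/(n-1)}$. By \eqref{taylor} the terms of order $y$ cancel, and the right side equals
$$
 F_0+(a\eta-b\eta^n)y^{n'}+O(y^2).
$$
Since $n'<2$, this exceeds $F_0$ for small $y>0$. We fix such a $y$.

Now replace $A$ by $A'=\beta A$, where $\beta<1$ is so close to $1$ that $A'$ contains the support of $\varphi$ and the strict inequality persists. The tangent pair $\Omega_0=B\cup A'$ satisfies
\begin{equation}\label{pair}
 F^{\sup}_{\Omega_0}(1)>F_0,\qquad|A'|<(n-1)\omega,\qquad\max I_{A'}<1 .
\end{equation}

\textit{Part (ii), Step 2. Passing to a connected domain.} Let $\Omega_j\supset\Omega_0$ be smooth star-shaped approximations as in Section \ref{sec:not}. Let $q_j$ be any conformal center of $\Omega_j$. Since $B\subset\Omega_j$, we have $I_{\Omega_j}(q_j)\geq1$. By \eqref{koebe} it follows that $\dist(q_j,\partial\Omega_j)\geq1/C_1$. Hence every limit point $q$ of the $q_j$ is an interior point of $\overline{\Omega}_0$, that is, $q\in\Omega_0$.

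By Lemma \ref{lem:conv}, the conformal radius at $q$ of the component containing $q$ is at least $1$. By \eqref{pair} this forces $q=e_1$. Formula \eqref{Dformula} gives $D_B(e_1)=-(n-1)\omega$. So Lemma \ref{lem:conv} yields
$$
 F^\delta_{\Omega_j}\to F_0,\qquad D_{\Omega_j}(q_j)\to|A'|-(n-1)\omega<0 .
$$
The centers $q_j$ were arbitrary. Therefore, for large $j$, the function $D_{\Omega_j}$ is negative at every conformal center. At the same time
$$
 F^{\sup}_{\Omega_j}(1)\geq F^{\sup}_{\Omega_0}(1)>F^\delta_{\Omega_j},
$$
and the supremum is attained by Theorem \ref{thm:conc}.
\end{proof}

\end{document}
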